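\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[left=1in,top=1in,right=1in,nohead,foot=0.5in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The Semistable Reduction Problem for Complete Intersections in the Moduli Space of Morphisms on $\mathbb{P}^{n}$}
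\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and the Statement of the Results}

\noindent Fix $n \geq 1$ and $d \geq 2$. A self-map of $\PP^{n}$ of degree $d$ is given by $n+1$ forms of degree $d$. The nonzero tuples of such forms, up to scalars, fill out a projective space $\PP^{N}$, on which $\SL(n+1)$ acts by conjugation. We write $\Hom_{d}^{n,s} \subseteq \Hom_{d}^{n,ss}$ for the stable and semistable loci, $\mathrm{M}_{d}^{n,s} \subseteq \mathrm{M}_{d}^{n,ss}$ for their quotients, and $\pi$ for the quotient map. The normal projective variety $\mathrm{M}_{d}^{n,ss}$ has dimension $m = N - n^{2} - 2n$ and compactifies the moduli space of morphisms \cite{Sil, PST, Lev11}. The smallest case is $\mathrm{M}_{2}^{ss} = \mathrm{M}_{2}^{1,ss} \cong \PP^{2}$ \cite{Mil, Sil}.

\medskip By semistable reduction, a complete curve $C \subseteq \mathrm{M}_{d}^{n,ss}$ is traced out by a family of semistable maps on the fibers of a $\PP^{n}$-bundle over a finite cover of $C$. Levy \cite{Lev12} asked when the bundle can be taken to be trivial. This happens exactly when $C$ lifts, in the following sense.

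\begin{defn}A \textbf{lift} of a complete irreducible curve $C \subseteq \mathrm{M}_{d}^{n,ss}$ is a complete irreducible curve $D \subseteq \Hom_{d}^{n,ss}$ with $\pi(D) = C$. If one exists, we say that $C$ \textbf{lifts}.\end{defn}

\noindent The main result of \cite{Lev12} is:

\begin{thm}[Levy]\label{levy}For all $n$ and $d$, and in every characteristic, some complete curve in $\mathrm{M}_{d}^{n,ss}$ does not lift.\end{thm}

\noindent Levy's curves are special families of polynomial maps, such as $z^{d} + c$. Because the unstable locus has large codimension, he expected most curves to lift. We show that the opposite holds for curves cut out by hypersurfaces. By a \textbf{complete intersection} we mean an irreducible curve that is the scheme-theoretic intersection of $m-1$ effective Cartier divisors on $\mathrm{M}_{d}^{n,ss}$.

\begin{thm}\label{main}In characteristic zero, let $C \subseteq \mathrm{M}_{d}^{n,ss}$ be a smooth complete intersection. Then $C$ does not lift, except possibly when $(n,d) = (1,2)$ and $C$ is a line, a conic or a cubic in $\mathrm{M}_{2}^{ss} = \PP^{2}$.\end{thm}

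\noindent The curve need not be general, and the divisors need not have large degree. None of the three exceptions can be removed:

\begin{thm}\label{sharp}Over $\CC$, the following hold in $\mathrm{M}_{2}^{ss} = \PP^{2}$.
\begin{enumerate}
\item A general line lifts.
\item Some smooth conics and some smooth cubics lift.
\item A general conic and a general cubic do not lift.
\end{enumerate}\end{thm}

\begin{cor}\label{general}Over $\CC$, embed $\mathrm{M}_{d}^{n,ss}$ in a projective space and cut it by $m-1$ general hypersurfaces of any given degrees. The resulting curve lifts if and only if it is a line in $\mathrm{M}_{2}^{ss} = \PP^{2}$. For all $n$ and $d$, the Hilbert scheme of curves in $\mathrm{M}_{d}^{n,ss}$ has infinitely many components whose general member does not lift.\end{cor}

\begin{rem}The first part of Theorem~\ref{sharp} corrects \cite[Proposition 5.5]{Lev12}, which asserts that a general line does not lift. The argument there uses Riemann--Hurwitz to bound by $2$ the degree of a Galois cover of $\PP^{1}$ with at most three branch points, all of index $2$. The Klein four-group gives such a cover of degree $4$, and this cover does occur.\end{rem}

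\medskip We do not prove an analog of Theorem~\ref{main} in positive characteristic. There we have a more elementary strengthening of Theorem~\ref{levy}.

\begin{prop}\label{anychar}Over any algebraically closed field, and for all $n$ and $d$, every finite subset of $\mathrm{M}_{d}^{n,s}$ lies on a complete rational curve in $\mathrm{M}_{d}^{n,s}$ that does not lift.\end{prop}

\medskip Our starting point is Levy's observation \cite[Proposition 1.9]{Lev12} that a lift is a Galois cover, whose group is a finite subgroup of $\PGL(n+1)$; see \cite{BdS} for the analogous fact about vector bundles. A finite group fixes tensors that $\SL(n+1)$ does not fix, and these give sections of vector bundles on $C$. Testing a structure group on tensors in this way is the method behind the Lefschetz theorem for holonomy groups of Balaji and Koll\'ar \cite{BK}, which concerns stable bundles and curves of large degree. To reach all degrees, we extend the sections using Van den Bergh's theorem on Cohen--Macaulay modules of covariants \cite{VdB}. The tensors must then be small. For $n \geq 2$ they are supplied by the work of Guralnick--Tiep and Bannai--Navarro--Rizo--Tiep on Larsen's conjecture \cite{GT, BNRT}, which depends on the classification of finite simple groups. When $n = 1$ and $d \leq 4$ the invariants can be too large, and further arguments are needed.

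\medskip Section~\ref{prelim} collects what we need about stability, covariants and lifts. Section~\ref{examples} proves Proposition~\ref{anychar}. We prove Theorem~\ref{main} in section~\ref{gencase} for $(n,d) \neq (1,2)$, and in section~\ref{quadcase} for $(n,d) = (1,2)$. In section~\ref{trivcase} we construct the exceptional lifts and prove Theorem~\ref{sharp} and Corollary~\ref{general}.

\section{A Description of Stable Maps, Covariants and Lifts}\label{prelim}

\noindent A curve together with a lift is defined over a finitely generated field, so it is enough to prove Theorem~\ref{main} over $\CC$. This is our base field unless we say otherwise.

\medskip Let $U$ have basis $e_{0}, \ldots, e_{n}$ and dual basis $x_{0}, \ldots, x_{n}$. Put
\[
G = \SL(U), \qquad \overline{G} = \PGL(U), \qquad V = \Sym^{d}U^{*} \otimes U, \qquad R = \CC[V]^{G}.
\]
We abbreviate $\Hom_{d}^{n,s}$, $\Hom_{d}^{n,ss}$ and $\mathrm{M}_{d}^{n,ss} = \Proj R$ to $X^{s}$, $X^{ss}$ and $M$. The action on $X^{s}$ is proper, with finite stabilizers \cite{GIT}. Call a point \textbf{free} if it is stable and has trivial stabilizer in $\overline{G}$. By Luna's slice theorem \cite{Lun}, $\pi$ is a principal $\overline{G}$-bundle on the free locus.

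\medskip Throughout, $\mathbf{a} = (a_{0}, \ldots, a_{n})$ is a nonzero real vector with $a_{0} \geq \ldots \geq a_{n}$ and $\sum a_{i} = 0$. The weight of $\mathbf{x^{d}} \otimes e_{i}$ with respect to $\mathbf{a}$ is $a_{i} - \mathbf{a}\cdot\mathbf{d}$. We write $\nu = \binom{n+d}{d}$ for the number of monomials $\mathbf{x^{d}}$.

\begin{lem}\label{codim}In every characteristic, $\PP^{N} \setminus X^{s}$ has codimension at least $n+1$. Over $\CC$, if $(n,d) \neq (1,2)$, the complement of the free locus has codimension at least $2$.\end{lem}

\begin{proof}By the Hilbert--Mumford criterion, a vector that is not stable is conjugate into one of finitely many subspaces, each spanned by the monomials of nonnegative weight for some $\mathbf{a}$. Such a subspace is preserved by a Borel subgroup. It omits the $\binom{n+2}{2}$ monomials $x_{0}^{d-1}x_{j} \otimes e_{i}$ with $j \leq i$. Its orbit therefore has codimension at least $\binom{n+2}{2} - \binom{n+1}{2} = n+1$.

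\medskip A stable point that is not free is conjugate to an eigenvector of a nonscalar diagonal matrix $g$. Only finitely many eigenspaces and centralizers occur. Let $r$ be the largest multiplicity of an eigenvalue of $g$ on $U$. For each $\mathbf{x^{d}}$, an eigenspace of $g$ on $V$ contains at most $r$ of the vectors $\mathbf{x^{d}} \otimes e_{i}$, so it has codimension at least $\nu(n+1-r)$. The centralizer of $g$ has codimension at most
\[
(n+1)^{2} - r^{2} - (n+1-r) = (n+r)(n+1-r) \leq 2n(n+1-r).
\]
So the orbit of the eigenspace has codimension at least $\nu - 2n$. This is at least $2$ unless $(n,d) = (1,2)$.\end{proof}

\medskip For a representation $W$ of $G$, a \textbf{covariant} of type $W$ is a $G$-equivariant polynomial map $V \to W$. The covariants form a graded $R$-module $R_{W} = (W \otimes \CC[V])^{G}$. Those of degree $t$ are the invariant sections of $W(t) = W \otimes \OO(t)$ on $\PP^{N}$. Set
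\[
h(\mathbf{a}) = \frac{1}{2}\sum_{i, \mathbf{d}} |a_{i} - \mathbf{a}\cdot\mathbf{d}|, \qquad \delta(\mathbf{a}) = \sum_{i<j}(a_{i} - a_{j}).
\]

\begin{defn}The representation $W$ is \textbf{small} if every weight $\chi$ of $W$ satisfies $\chi(\mathbf{a}) + \delta(\mathbf{a}) < h(\mathbf{a})$ for all $\mathbf{a}$.\end{defn}

\begin{thm}[Van den Bergh]\label{vdb}If $W$ is small, then $R_{W}$ is a maximal Cohen--Macaulay $R$-module.\end{thm}

\noindent This is \cite[Theorem 1.3]{VdB}, in the form given in \cite[Theorem 4.4.3]{SV}. The hypotheses there are that $V$ has a stable point, and that each highest weight of $W$, plus the sum of the positive roots, lies in $\{\sum c_{i}\beta_{i} : -1 < c_{i} \leq 0\}$, where the $\beta_{i}$ are the weights of $V$. Since $\sum\beta_{i} = 0$, the closure of this set is invariant under $-1$ as well as the Weyl group, and its support function is $h$. Smallness places the required points in its interior, and is unaffected by dualizing $W$ or $V$.

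\medskip When $n = 1$, we write $V_{j}$ for the space of binary forms of degree $j$ in $x$ and $y$. Then $V \cong V_{d+1} \oplus V_{d-1}$.

\begin{lem}\label{small}The following representations are small:
\begin{enumerate}
\item $\End(U)^{\otimes 4}$, if $n \geq 2$ and $(n,d) \neq (2,2)$;
\item $\End(U)^{\otimes 3}$ and $\Sym^{6}U$, if $(n,d) = (2,2)$;
\item for $n = 1$, the $V_{j}$ with $j \leq 2, 5, 10$ if $d = 2, 3, 4$ respectively, and with $j \leq 15$ if $d \geq 5$.
\end{enumerate}
In particular, the trivial and adjoint representations are always small.\end{lem}

\begin{proof}Put $w = a_{0} - a_{n}$ and $F(z) = \sum_{i}|a_{i} - z|$, so that $2h = \sum_{\mathbf{d}}F(\mathbf{a}\cdot\mathbf{d})$. The triangle inequality gives $F(z) \geq (n+1)|z|$ and $F(z) \geq \delta/n$. Use the first bound for $x_{0}^{d}$ and $x_{n}^{d}$, and the second for the other monomials:
\[
2h \geq d(n+1)w + (\nu - 2)\delta/n.
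\]
In case 1 we have $d(n+1) \geq 8$ and $\nu - 2 > 2n$. Hence $h > 4w + \delta$, as required.

\medskip In case 2 we have $\delta = 2w$, $2a_{0} = w - a_{1}$, and $F(z) \geq w + |z - a_{1}|$. The six values of $\mathbf{a}\cdot\mathbf{d}$ are $2a_{i}$ and $-a_{i}$. Use the bound $3|z|$ at $2a_{0}, 2a_{2}, -a_{0}$, and the bound $w + |z - a_{1}|$ at the other three values. This gives
\[
2h \geq 9w + 4a_{0} + 3|a_{1}| = 11w - 2a_{1} + 3|a_{1}|.
\]
So $h > 3w + \delta$, and $2h - 2(6a_{0} + \delta) \geq w - |a_{1}| > 0$.

\medskip In case 3 take $\mathbf{a} = (1,-1)$. Then $\delta = 2$, and $h$ is the sum of the positive weights of $V$. It equals $5, 8, 13, 18$ for $d = 2, 3, 4, 5$, and increases with $d$.\end{proof}

\medskip Let $C$ be a complete intersection, and let $Z = \pi^{-1}(C)$ be its scheme-theoretic preimage. Since $G$ has no nontrivial characters, each effective Cartier divisor on $M$ pulls back to the divisor of an invariant form. Thus $Z$ is cut out in $X^{ss}$ by forms $f_{1}, \ldots, f_{m-1} \in R$.

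\begin{lem}\label{extend}If $W$ is small, every invariant section of $W(t)$ on $Z$ is the restriction of a covariant of degree $t$.\end{lem}

\begin{proof}The $f_{i}$ are part of a system of parameters of $R$, which has dimension $m+1$. By Theorem~\ref{vdb}, the module $E = R_{W}/(f_{1}, \ldots, f_{m-1})R_{W}$ has depth $2$ at the vertex of $\Spec R$. It is therefore equal to its module of sections on the complement of the vertex. The open sets $\{g \neq 0\}$, for homogeneous $g \in R$ of positive degree, cover $Z$. Taking invariants is exact, so the invariant sections of $W(t)$ on such a set form the degree $t$ part of $E_{g}$. Hence $H^{0}(Z, W(t))^{G}$ is the degree $t$ part of $E$.\end{proof}

\noindent For the locus of morphisms on $\PP^{1}$, the next lemma is in \cite{MSW}.

\begin{lem}\label{free}If $(n,d) \neq (1,2)$ and the complete intersection $C$ is smooth, then $Z$ consists of free points. In particular, $Z$ is smooth.\end{lem}

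\begin{proof}Since $m-1$ local equations cut out a smooth curve, $C$ lies in the smooth locus $M'$ of $M$. Let $\mathfrak{g}$ be the adjoint representation. The sheaf $\mathcal{F} = \pi_{*}(\mathfrak{g} \otimes \OO)^{G}$ is the one attached to $R_{\mathfrak{g}}$, so it is maximal Cohen--Macaulay, and hence locally free on $M'$. On $\pi^{-1}(M')$, evaluation $\pi^{*}\mathcal{F} \to \mathfrak{g} \otimes \OO$ is a map of vector bundles that is an isomorphism at the free points. By Lemma~\ref{codim} its determinant vanishes on no divisor, so it is an isomorphism everywhere. Stabilizers act trivially on the fibers of $\pi^{*}\mathcal{F}$, hence on $\mathfrak{g}$, so they are trivial in $\overline{G}$. All orbits in $\pi^{-1}(M')$ then have maximal dimension, so they are closed and stable.\end{proof}

\medskip We now describe lifts. The first assertion below is Levy's; we include a proof of the form we use.

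\begin{prop}\label{galois}Let $C \subseteq \mathrm{M}_{d}^{n,s}$ be a complete curve, and let $D$ be a lift whose general point is free. Let $\widetilde{D}$ be its normalization, let $\Gamma = \{g \in G : gD = D\}$, and let $\overline{\Gamma}$ be the image of $\Gamma$ in $\overline{G}$.
\begin{enumerate}
\item The group $\Gamma$ is finite, and $\widetilde{D}/\overline{\Gamma}$ is the normalization of $C$.
\item The normalization of $\pi^{-1}(C)_{\mathrm{red}}$ is $\widetilde{Z} = (G \times \widetilde{D})/\Gamma$. Every lift of $C$ is a translate of $D$.
\item A $\Gamma$-equivariant polynomial map $u: V \to W$, homogeneous of degree $t$, agrees on $\widetilde{D}$ with a $G$-invariant section of $W(t)$ on $\widetilde{Z}$.
\end{enumerate}\end{prop}

\begin{proof}The set $\{(g,z) \in G \times D : gz \in D\}$ is proper over $D \times D$, so it is complete. Its image in the affine variety $G$ is therefore finite, and contains $\Gamma$. For $g \notin \Gamma$, the set $D \cap g^{-1}D$ is finite. So the general fiber of $D \to C$ is a free orbit of $\overline{\Gamma}$, which proves part 1.

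\medskip The map $G \times \widetilde{D} \to \pi^{-1}(C)$ is proper, quasi-finite and surjective, and its general fiber is one orbit of $\Gamma$. This identifies $\widetilde{Z}$. A complete irreducible curve in $\widetilde{Z}$ maps to a point of the affine variety $G/\Gamma$, so it is a translate of $\widetilde{D}$. For part 3, the section sends $gv$ to $g \cdot u(v)$, where $g \in G$ and $v$ lies over $\widetilde{D}$.\end{proof}

\section{Examples of Nontrivial Bundles in Every Characteristic}\label{examples}

\noindent The first half of Lemma~\ref{codim} lets us choose the bundle first and the curve afterwards.

\begin{proof}[Proof of Proposition~\ref{anychar}]We may assume the finite set has at least two points. Let $\mathcal{E} = \OO^{n} \oplus \OO(1)$ on $\PP^{1}$, and let $\mathcal{V} = \Sym^{d}\mathcal{E}^{*} \otimes \mathcal{E} \otimes \OO(t)$ with $t$ large. Represent the given points by stable vectors in distinct fibers of $\mathcal{V}$. The sections with these values form an affine space that surjects onto every other fiber. The vectors that are not stable have codimension at least $2$ in each fiber, so a general such section is stable everywhere. It defines a map $\PP^{1} \to \mathrm{M}_{d}^{n,s}$, whose image $C$ contains the given points.

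\medskip Suppose $D$ is a lift of $C$. On a complete curve covering both $\PP^{1}$ and $D$ over $C$, we get two families of stable maps with isomorphic fibers. One lives on the pullback of $\mathbf{P}(\mathcal{E})$, and the other on the trivial bundle. The scheme of isomorphisms between the families is surjective over the base, and is finite because the action on $X^{s}$ is proper. So $\mathbf{P}(\mathcal{E})$ becomes trivial on a smooth finite cover of $\PP^{1}$. But the pullback of $\mathcal{E}$ is $\OO^{n} \oplus L$ with $\deg L > 0$, which is not a twist of the trivial bundle.\end{proof}

\section{The General Case}\label{gencase}

\noindent We use the following prior result from \cite{BNRT}. For $\dim U \geq 5$ it is \cite[Theorem 1.4]{GT}.

\begin{thm}\label{moments}Let $\Gamma \subset \SL(U)$ be finite, with $\dim U \geq 3$. Then $\Gamma$ has more invariants on $\End(U)^{\otimes 4}$ than $\SL(U)$ has. If $\dim U = 3$, the same holds for $\End(U)^{\otimes 3}$, unless $\Gamma$ is the Valentiner group $3.A_{6}$.\end{thm}

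\noindent The Valentiner group fixes a nonzero sextic \cite{Wim}. We also use some classical facts on finite subgroups of $\SL(2)$. A group that is not binary icosahedral fixes a nonzero element of $V_{8}$, namely $x^{4}y^{4}$ or the form vanishing on the vertices of a cube. The binary icosahedral group fixes a nonzero element of $V_{12}$. It is irreducible on $V_{0}, \ldots, V_{5}$, it splits $V_{6}$ into summands of dimensions $3$ and $4$, and it commutes with suitable injections $V_{5} \to V_{7}$ and $V_{4} \to V_{8}$.

\medskip For $n = 1$ and $d \leq 3$, we need a vanishing result beyond the small range. The proof is the weight argument of Teleman's quantization theorem \cite{Tel}, applied to a single stratum.

\begin{lem}\label{vanish}Let $n = 1$.
\begin{enumerate}
\item If $d = 2$, then $H^{1}(X^{ss}, V_{j}(t))^{G} = 0$ whenever $j < t + 6$.
\item If $d = 3$, then $H^{i}(X^{ss}, V_{j}(t))^{G} = 0$ for $i = 1, 2$, and also for $i = 3$ whenever $j < 2t + 16$.
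\end{enumerate}\end{lem}

\begin{proof}Let $\lambda$ be the one-parameter subgroup with $\mathbf{a} = (1,-1)$. Let $V^{+} \subset V$ be the sum of the positive weight spaces, and let $\mu = d-1$ be the least positive weight. The unstable locus is $Y = G \cdot \PP(V^{+})$. It is an irreducible threefold, of codimension $r = 2d - 2$. An unstable point has a unique destabilizing point on $\PP^{1}$, namely the common root of the two binary forms with multiplicity more than half their degrees. So the proper map $G \times_{B} \PP(V^{+}) \to Y$ is bijective, where $B$ is the Borel subgroup preserving $V^{+}$. It is an immersion wherever the component $v_{\mu}$ of weight $\mu$ is nonzero, because the lowering operator takes $v_{\mu}$ out of $V^{+}$. These points form a smooth open subset $Y^{\circ} \subseteq Y$. Let $\mathcal{N}$ be its normal bundle.

\medskip For $0 < i < N$, the group $H^{i}(X^{ss}, V_{j}(t))$ injects into the local cohomology $H^{i+1}_{Y}(\PP^{N}, V_{j}(t))$. This vanishes for $i + 1 < r$. For $i + 1 = r$, it injects into the sections of the local cohomology sheaf along $Y^{\circ}$. Filtering that sheaf by pole order, we see that a nonzero invariant class gives a nonzero invariant section on $Y^{\circ}$ of
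\[
V_{j}(t) \otimes \det\mathcal{N} \otimes \Sym^{l}\mathcal{N}
\]
for some $l \geq 0$. Choose $[v] \in \PP(V^{+}) \cap Y^{\circ}$ where the section is nonzero. As $\tau \to 0$, the point $\lambda(\tau)[v]$ tends to $[v_{\mu}] \in Y^{\circ}$. The section has a limit there, so $\lambda$ has a nonnegative weight on the fiber at $[v_{\mu}]$.

\medskip On that fiber $\OO(t)$ has weight $-t\mu$. The weights of $\mathcal{N}$ are the numbers $\beta - \mu$, for the weights $\beta \leq 0$ of $V$, with one copy of $-2$ removed. They are $-2, -4$ if $d = 2$, and $-2, -4, -4, -6$ if $d = 3$. So the largest weight on the fiber is at most $j - t - 6$ in the first case, and at most $j - 2t - 16$ in the second.\end{proof}

\medskip We can now prove Theorem~\ref{main} in all cases but one.

\begin{thm}\label{main1}If $(n,d) \neq (1,2)$, no smooth complete intersection in $M$ lifts.\end{thm}

\begin{proof}Suppose $D$ is a lift of such a curve $C$, with group $\Gamma$. By Lemma~\ref{free}, Proposition~\ref{galois} applies, and $\widetilde{Z} = Z$. Combining it with Lemma~\ref{extend} for $t = 0$, we get
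\begin{equation}\label{same}
W^{\Gamma} = W^{G} \quad \text{for every small } W.
\end{equation}
If $n \geq 2$, this is impossible by Lemma~\ref{small}, Theorem~\ref{moments} and the existence of the Valentiner sextic. If $n = 1$ and $d \geq 5$, it is impossible because $V_{8}$ and $V_{12}$ are small.

\medskip Let $(n,d) = (1,4)$. Since $V_{8}$ is small, \eqref{same} forces $\Gamma$ to be binary icosahedral. Compose the projection $V \to V_{5}$ with a $\Gamma$-equivariant injection $V_{5} \to V_{7}$. Since $V_{7}$ is small, the composite agrees on $D$ with a covariant of degree $1$ and type $V_{7}$, and the only such covariant is zero. Hence $D \subseteq \PP(V_{3})$. But the semistable points of $\PP(V_{3})$ form one orbit, so $\pi(D)$ is a point, a contradiction.

\medskip Finally, let $(n,d) = (1,3)$, so that $V = V_{4} \oplus V_{2}$ and $m = 4$. It suffices to prove that
\begin{equation}\label{cubicvan}
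H^{0}(Z, V_{8}(t))^{G} = 0 \quad \text{for } t = 0, 1.
\end{equation}
Indeed, the case $t = 0$ forces $\Gamma$ to be binary icosahedral. The case $t = 1$, applied to $V \to V_{4} \to V_{8}$, then puts $D$ in $\PP(V_{2})$, where the semistable points again form one orbit.

\medskip Let $k_{i} = \deg f_{i}$ and $k = k_{1} + k_{2} + k_{3}$. As $\OO(k_{i})$ is pulled back from $M$, stabilizers act trivially on its fibers. The semistable vectors $(0, xy)$ and $(x^{4}, y^{2})$ are eigenvectors of elements of $G$, with eigenvalues of orders $2$ and $3$. So $6$ divides each $k_{i}$.

\medskip On the principal bundle $Z \to C$, the canonical bundle of $C$ pulls back to $\omega_{Z} = \OO(k-8)$. By Serre duality on $C$, the space in \eqref{cubicvan} is dual to $H^{1}(Z, V_{8}(k-8-t))^{G}$. Resolve $\OO_{Z}$ by the Koszul complex on $X^{ss}$. The contributions from $H^{1}$ and $H^{2}$ vanish by Lemma~\ref{vanish}, and the remaining ones are
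\[
H^{3}(X^{ss}, V_{8}(k_{i}-8-t))^{G} \quad (i = 1,2,3) \qquad \text{and} \qquad H^{4}(X^{ss}, V_{8}(-8-t))^{G}.
\]
The first three vanish by the same lemma, since $8 < 2k_{i} - 2t$. The last is $H^{4}(M, \mathcal{F})$ for $\mathcal{F} = \pi_{*}(V_{8}(-8-t))^{G}$, and is dual to $\Hom(\mathcal{F}, \omega_{M})$. The sheaf $\omega_{M}$ is torsion-free, and pulls back to $\OO(-8)$ on the free locus. So a nonzero homomorphism would give a nonzero invariant section of $V_{8}(t)$ on the free locus. By Lemma~\ref{codim} this would extend to a covariant of type $V_{8}$ and degree at most $1$, and there is none.\end{proof}

\section{The Case of Quadratic Maps on $\PP^{1}$}\label{quadcase}

\noindent From now on $(n,d) = (1,2)$. Here Lemma~\ref{free} fails, and the preimage of a smooth curve may be singular. As in \cite{Wes}, we write a point of $V = V_{3} \oplus V_{1}$ as $(c, \ell)$. The roots of the cubic $c$ are the fixed points of the map. All semistable points are stable, and have $c \neq 0$. When $\ell \neq 0$, the pair is unstable if and only if $\ell^{2}$ divides $c$.

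\medskip Let $\Delta$ be the discriminant of $c$. Let $s_{0}, s_{1}, s_{2}$ be the residues of $\ell \cdot (y\,dx - x\,dy)/c$ at the roots of $c$. Their sum is zero, and we define $A$ and $H$ by
\begin{equation}\label{resolvent}
\Delta\prod_{r}(s - s_{r}) = \Delta s^{3} + Hs + A.
\end{equation}
Classically \cite{GY}, $R$ is generated by $A$, $H$, $\Delta$ and one more invariant $T$. Their bidegrees in $(c,\ell)$ are $(1,3)$, $(2,2)$, $(4,0)$ and $(3,3)$, and $T^{2} = 4H^{3} + 27A^{2}\Delta$. Up to a constant, $T$ is the determinant of three covariants $q_{1}, q_{2}, q_{3}$ of degree $2$ and type $V_{2}$: the square of $\ell$, the Jacobian of $c$ and $\ell$, and the Hessian of $c$.

\medskip Thus $M = \PP^{2}$ has coordinates $(A:H:\Delta)$, and $\OO_{\PP^{2}}(1)$ pulls back to $\OO(4)$. The points that are not free lie over the cuspidal cubic $T^{2} = 0$. Their stabilizer in $\overline{G}$ has order $2$, except over the cusp, where $\ell = 0$ and the stabilizer is $S_{3}$ \cite{Mil}. What remains of Theorem~\ref{main} is:

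\begin{thm}\label{main2}No smooth curve $C \subseteq \PP^{2}$ of degree $k \geq 4$ lifts.\end{thm}

\noindent Suppose $D$ is a lift of such a curve, and keep the notation of Proposition~\ref{galois}. We first find a substitute for Lemma~\ref{extend}.

\begin{lem}\label{sextic}Every invariant section $u$ of $V_{6}(2)$ on $\widetilde{Z}$ is a constant multiple of $c^{2}$.\end{lem}

\begin{proof}We begin by extending $Tu$. The sheaf $\mathcal{F} = \pi_{*}(V_{6}(-2))^{G}$ is reflexive, because $\pi$ is equidimensional, so it is a vector bundle on $\PP^{2}$. Since $C$ is smooth, the invariant functions on $\widetilde{Z}$ form the sheaf $\OO_{C}$. Pairing with $u$ therefore gives a homomorphism $\mathcal{F} \to \OO_{C}$. The obstruction to lifting it to $\OO_{\PP^{2}}$ lies in $H^{1}(\PP^{2}, \mathcal{F}^{\vee}(-k))$, which is dual to
\[
H^{1}(\PP^{2}, \mathcal{F}(k-3)) = H^{1}(X^{ss}, V_{6}(4k-14))^{G}.
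\]
This vanishes by Lemma~\ref{vanish}, since $k \geq 4$. So we get a homomorphism $\mathcal{F} \to \OO_{\PP^{2}}$.

\medskip Over a smooth point of the cuspidal cubic, a slice has coordinates $(z, T)$, the stabilizer acts by $T \mapsto -T$, and $(z, T^{2})$ are coordinates on $\PP^{2}$. It follows that $T$ kills the cokernel of $\pi^{*}\mathcal{F} \to V_{6}(-2)$ outside a set of codimension $2$. Multiplying our homomorphism by $T$, we obtain a covariant $\Psi$ of degree $8$ and type $V_{6}$, with $\Psi = Tu$ on $\widetilde{Z}$. In particular, $\Psi/T$ is locally bounded on $\pi^{-1}(C)$. We will show that $\Psi$ vanishes where $T$ does. Then $\Psi/T$ is a covariant of degree $2$ and type $V_{6}$, hence a multiple of $c^{2}$.

\medskip The pairs $(x^{3} + 3bxy^{2}, vy)$, for $(b:v) \in \PP^{1}$, parametrize the normalization of the cuspidal cubic, with the cusp at $v = 0$. Equivariance under diagonal matrices gives
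\[
\Psi(x^{3} + 3bxy^{2}, vy) = \psi_{5}\,x^{5}y + \psi_{6}\,x^{3}y^{3} + \psi_{7}\,xy^{5},
\]
where $\psi_{i}$ is a form of degree $i$ in $(b,v)$. We must show that the $\psi_{i}$ are zero.

\medskip Suppose $C$ meets the cubic at a smooth point, with multiplicity $\mu$. Along $\pi^{-1}(C)$ in the slice, we have $\Psi(z,0) = \Psi(z,T) + O(T) = O(T)$. So $\Psi$ vanishes at the point. If $\mu \geq 2$, then $z$ is a local parameter on $C$, and $T^{2}$ has order $\mu$ in $z$. In both cases the $\psi_{i}$ vanish to order at least $\mu/2$. A smooth curve meets the cubic at the cusp with multiplicity at most $3$. Counting with multiplicity, the $\psi_{i}$ therefore have at least six common zeros with $v \neq 0$ if $C$ misses the cusp, and at least five if $C$ contains it.

\medskip Near the cusp, put $x_{\pm} = x \pm y$ and $c_{0} = x^{3} + 3xy^{2} = (x_{+}^{3} + x_{-}^{3})/2$. The stabilizer $S_{3}$ is generated by the rotation $x_{\pm} \mapsto e^{\pm 2\pi i/3}x_{\pm}$ and the exchange of $x_{+}$ and $x_{-}$. Expand
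\[
\Psi(c_{0}, \ell) = \Psi_{0} + \Psi_{1}(\ell) + \Psi_{2}(\ell) + \ldots
\]
by degree in $\ell$. We use two facts.
\begin{enumerate}
\item[(a)] A sextic that is fixed by the rotation and is odd in $y$ is a multiple of $x_{+}^{6} - x_{-}^{6} = 12x^{5}y + 40x^{3}y^{3} + 12xy^{5}$. So it is zero if its $x^{5}y$-coefficient is.
\item[(b)] The sextic $\Psi_{1}(\ell)$ is divisible by $x_{+}x_{-} = x^{2} - y^{2}$, because the rotation fixes $x_{\pm}^{6}$ but no nonzero linear form.
\end{enumerate}

\noindent Suppose $C$ misses the cusp. Then $\psi_{5}$ has six zeros, so it is zero, and $\Psi_{0} = 0$ by (a). Now $\psi_{6}$ has seven zeros, so it is zero, and $\Psi_{1}(y) = 0$ by (b). Now $\psi_{7}$ has eight zeros, so it too is zero.

\medskip Suppose $C$ contains the cusp. Then $\pi^{-1}(C)$ meets the plane $\{(c_{0}, \ell)\}$ in a curve through $\ell = 0$. Along a branch of it, with tangent direction $\ell_{1}$, we have $\Psi = O(T) = O(|\ell|^{3})$. Hence $\Psi_{0} = 0$ and $\Psi_{1}(\ell_{1}) = 0$. The kernel of $\Psi_{1}$ is preserved by $S_{3}$, so $\Psi_{1} = 0$, and therefore $\Psi_{2}(\ell_{1}) = 0$. View $\Psi_{2}$ as a linear function of $\ell^{2}$. Its kernel is preserved by $S_{3}$ and contains $\ell_{1}^{2}$, so it contains $x_{+}^{2}$ and $x_{-}^{2}$. Thus the values of $\Psi_{2}$ are fixed by the rotation. Now $\psi_{5}$ has seven zeros, so it is zero, and $\Psi_{2}(y) = 0$ by (a). Then $\psi_{6}$ and $\psi_{7}$ have eight zeros, so they are zero.\end{proof}

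\begin{lem}\label{twisted}The group $\Gamma$ is binary icosahedral, and the image of $D$ in $\PP(V_{3})$ is a twisted cubic.\end{lem}

\begin{proof}If $\Gamma$ is not binary icosahedral, there is a $\Gamma$-equivariant injection $\gamma: V_{2} \to V_{6}$. For cyclic and binary dihedral groups, take multiplication by $x^{2}y^{2}$. For the other two groups $V_{2}$ is irreducible, and we take the second transvectant with the invariant octic. By Proposition~\ref{galois} and Lemma~\ref{sextic}, each $\gamma(q_{i})$ is a multiple of $c^{2}$ on $D$. So the $q_{i}$ are proportional and $T = 0$ on $D$. This is impossible, as $C$ is smooth.

\medskip Now let $\gamma$ be the projection of $V_{6}$ onto one of its two $\Gamma$-summands. Then $\gamma(c^{2})$ is a constant multiple of $c^{2}$ on $D$, so $c^{2}$ stays in one summand. The seven coefficients of $c^{2}$ are linearly independent quadrics, so the image of $D$ lies on at least three independent quadrics. It is irreducible, and it spans $\PP(V_{3})$ because $\Gamma$ is irreducible on $V_{3}$. Hence it is a twisted cubic.\end{proof}

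\medskip Call this twisted cubic $B$. The group $\overline{\Gamma} = A_{5}$ acts faithfully on $B \cong \PP^{1}$. Let $J: B \to \PP^{1}$ be the quotient map, normalized to send the orbits of sizes $12$, $20$, $30$ to $0$, $\infty$, $-4/27$. Since $C$ is not a line, $\Delta$ is not identically zero on $B$. It cuts out an invariant divisor of degree $12$, so it vanishes simply on the orbit of size $12$. At those points $c$ has a double root and a simple root, since the discriminant surface is singular at cubes. Regarded as a function on $C = \widetilde{D}/\overline{\Gamma}$, the map $J$ has as its zero divisor five times the divisor of $\Delta$. So it has degree $5k$ on $C$.

\medskip The roots of $c$ form an equivariant triple cover of $B$. This descends to a triple cover of the $J$-line, unramified away from $0$, $\infty$ and $-4/27$. The stabilizer of a cubic with distinct roots permutes them faithfully. So the local monodromy is a $3$-cycle at $\infty$ and a transposition at $-4/27$. These data determine the cover, which must therefore be
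\[
w^{3} - w^{2} = J.
\]
In this way the three roots of $c$ are matched with the roots $w_{0}, w_{1}, w_{2}$ of this equation. Define rational functions on $C$ by
\[
\phi_{i} = \sum_{r} w_{r}s_{r}^{i}.
\]
Let $P$ be the integral part of one third of the polar divisor of $J$ on $C$. Then $\deg P \leq \lfloor 5k/3 \rfloor \leq 2k - 2$.

\begin{lem}\label{phi}The functions $\phi_{0}, \ldots, \phi_{5}$ lie in $H^{0}(C, \OO(P))$. Those with $i \leq \min(4, k-1)$ are linearly independent.\end{lem}

\begin{proof}Where $\Delta \neq 0$, the $s_{r}$ are locally bounded. The $w_{r}$ are locally bounded except at the poles of $J$, where they are $O(|J|^{1/3})$. So only the points with $\Delta = 0$ need attention.

\medskip The $\phi_{i}$ are $\Gamma$-invariant rational functions on the smooth threefold $\{(c,\ell) \in X^{ss} : [c] \in B\}$, on which $\Delta$ vanishes simply. Consider a point of it with $\Delta = 0$. By semistability, $\ell$ does not vanish at the double root of $c$, and this means $H \neq 0$. Let $r = 0$ correspond to the simple root. It gives a single-valued branch of the triple cover near $J = 0$, so $w_{0} \to 1$. Using \eqref{resolvent}, we find
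\[
w_{0} = 1 + O(\Delta^{5}), \quad s_{0} = -A/H + O(\Delta), \quad w_{1}, w_{2} = O(|\Delta|^{5/2}), \quad s_{1}, s_{2} = O(|\Delta|^{-1/2}).
\]
So $\phi_{i}$ is regular there for $i \leq 5$, and $\phi_{i} \equiv (-A/H)^{i}$ modulo $\Delta$ for $i \leq 4$. Finally, $C$ meets the line $\Delta = 0$ in a subscheme of length $k$ of the affine line with coordinate $A/H$. The powers of $A/H$ with exponent less than $k$ are independent on this subscheme.\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]On a smooth plane curve of degree $k \geq 4$, a line bundle of degree at most $2k-2$ has at most four independent sections. For $k = 4$ this is Riemann--Roch, and for $k \geq 5$ it is a case of Max Noether's theorem \cite[Theorem 2.1]{Har}. So Lemma~\ref{phi} rules out $k \geq 5$.

\medskip Let $k = 4$. Then $\phi_{0}, \ldots, \phi_{3}$ form a basis of $H^{0}(C, \OO(P))$. Hence there are polynomials $p = s^{4} + \sum_{i \leq 3}p_{i}s^{i}$ and $q = s^{5} + \sum_{i \leq 3}p'_{i}s^{i}$ such that, on $C$,
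\begin{equation}\label{relations}
\sum_{r} w_{r}p(s_{r}) = \sum_{r} w_{r}q(s_{r}) = 0.
\end{equation}
Let $\Omega$ be the curve of triples $w$ of distinct nonzero numbers with $\sum w_{r} = 1$ and $\sum 1/w_{r} = 0$. These are the ordered roots of $w^{3} - w^{2} = J$, for $J = w_{0}w_{1}w_{2} \neq 0, -4/27$. Let $\Pi$ be the plane $\sum s_{r} = 0$, and let $\overline{\Pi}$ be its projective completion. Homogenizing \eqref{relations} defines a closed set $\Sigma \subseteq \Omega \times \overline{\Pi}$, all of whose components have positive dimension.

\medskip The pairs $(w,s)$ arising from $C$ form a curve $\widehat{C} \subseteq \Sigma$. It is closed and has no point at infinity, because $\Delta \neq 0$ wherever $J \neq 0$. Its general fiber over $\Omega$ has $20$ points, because $J$ has degree $20$ and $s$ determines the point of $C$.

\medskip We now find the points at infinity of $\Sigma$. They are the pairs $(w, [b])$ with $0 \neq b \in \Pi$ and $\sum w_{r}b_{r}^{4} = \sum w_{r}b_{r}^{5} = 0$. Neither $b = (0,1,-1)$ nor $b = (-2,1,1)$ is possible, since the $w_{r}$ are nonzero. So the $b_{r}$ are distinct and nonzero. Write $\beta(s) = \prod(s - b_{r}) = s^{3} + \beta_{1}s + \beta_{0}$. The two equations say that $w$ is proportional to the vector with entries $1/(b_{r}^{4}\beta'(b_{r}))$. By Newton's identities, the condition $\sum 1/w_{r} = 0$ becomes
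\[
0 = \sum_{r} b_{r}^{4}\beta'(b_{r}) = 9\beta_{0}^{2} - 4\beta_{1}^{3}.
\]
Up to scaling and permuting $b$, we thus have $\beta = s^{3} + s + 2/3$. The residue theorem evaluates the sums $\kappa_{i} = \sum_{r} b_{r}^{i-4}/\beta'(b_{r})$:
\[
(\kappa_{0}, \ldots, \kappa_{5}) = \left(\tfrac{117}{16},\, -\tfrac{27}{8},\, \tfrac{9}{4},\, -\tfrac{3}{2},\, 0,\, 0\right).
\]
So $w$ is the triple $w^{*}$ given by $w^{*}_{r} = 1/(\kappa_{0}b_{r}^{4}\beta'(b_{r}))$. Its product is $81/(256\kappa_{0}^{3})$, which is positive, so $w^{*}$ does lie in $\Omega$. In particular its entries are distinct. Therefore $\Sigma$ has exactly six points at infinity, and $[b]$ is the only one over $w^{*}$.

\medskip The general fiber of $\Sigma$ has no point at infinity, so it is finite. By B\'ezout's theorem it has at most $20$ points, so it equals the fiber of $\widehat{C}$. A component of $\Sigma$ through $(w^{*}, [b])$ is not contained in $\widehat{C}$, so it must be a plane curve $K$ in the fiber over $w^{*}$. This curve meets the line at infinity only at $[b]$.

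\medskip The derivative of $\sum w^{*}_{r}s_{r}^{5}$ at $b$, in a direction $v \in \Pi$, is a nonzero multiple of $\sum v_{r}/\beta'(b_{r})$. This vanishes only for $v \in \CC b$. So $[b]$ is a simple zero of the leading form of the quintic, and $K$ is a line $\{v + tb\}$. The coefficient of $t^{4}$ in the quintic equation is the derivative just computed, so $v \in \CC b$. Substituting $s = tb$ in \eqref{relations} now gives $p_{i}\kappa_{i} = p'_{i}\kappa_{i} = 0$ for $i \leq 3$. Hence $p = s^{4}$ and $q = s^{5}$. The equations \eqref{relations} are then homogeneous, so the general fiber of $\Sigma$ is the origin alone. This contradicts its having $20$ points.\end{proof}

\section{The Exceptional Curves with Trivial Bundle}\label{trivcase}

\noindent We prove Theorem~\ref{sharp} in four propositions. For $\ell = \beta x - \alpha y$, write $\partial_{\ell} = \alpha\,\partial/\partial x + \beta\,\partial/\partial y$. For a binary quartic $Q$, consider the line
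\[
D_{Q} = \{(\partial_{\ell}Q, \ell) : 0 \neq \ell \in V_{1}\} \subseteq \PP^{5}.
\]
It determines $Q$, and $gD_{Q} = D_{gQ}$ for $g \in G$.

\begin{prop}If $Q$ has distinct roots, then $D_{Q}$ is a lift of a line in $\PP^{2}$. A general line arises in this way.\end{prop}

\begin{proof}Taking $\ell = x$, one sees that $\ell^{2}$ divides $\partial_{\ell}Q$ only if it divides $Q$. So $D_{Q} \subseteq X^{ss}$. The form $Q$ is conjugate to a linear combination of $x^{4} + y^{4}$ and $x^{2}y^{2}$, so it is fixed by a quaternion subgroup of $G$. The image $K_{Q} \subset \overline{G}$ is a Klein four-group, acting faithfully on $D_{Q}$. On $D_{Q}$, the map $\pi$ is given by quartic forms and factors through $D_{Q}/K_{Q}$. Hence its image is a line.

\medskip By Proposition~\ref{galois}, quartics giving the same line lie in one $G$-orbit. The lines obtained therefore form a family of dimension $5 - 3 = 2$.\end{proof}

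\begin{rem}For example, the pairs $(\alpha x^{3} + \beta y^{3}, \beta x - \alpha y)$ with $(\alpha:\beta) \in \PP^{1}$ are all semistable. The residue at a root $(z:1)$ is $-(z^{2} + z^{-2})/3$. From this one checks directly that they cover the line $\Delta + 3H = 0$ four times.\end{rem}

\noindent Let $\iota \in \overline{G}$ be the involution $\operatorname{diag}(i,-i)$.

\begin{prop}Some smooth conics lift.\end{prop}

\begin{proof}The fixed locus of $\iota$ in $\PP^{5}$ consists of two disjoint planes, each dominating the cuspidal cubic. The lines joining the planes form a family of dimension $4$, and each point off the planes lies on exactly one of them. The unstable locus has dimension $3$. So the line $D$ joining general points $z_{1}$, $z_{2}$ of the two planes lies in $X^{ss}$.

\medskip The group $\overline{\Gamma}$ of $D$ contains $\iota$, and $|\overline{\Gamma}| \cdot \deg\pi(D) = 4$. A group of order $4$ would commute with $\iota$, so it would fix or exchange $z_{1}$ and $z_{2}$. But these points have stabilizers of order $2$ and different images in $M$. So $\pi(D)$ is an irreducible conic.\end{proof}

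\begin{prop}Some smooth cubics lift.\end{prop}

\begin{proof}Let $\Gamma$ be the binary tetrahedral group with semi-invariants $Q_{\pm} = x^{4} \pm 2\sqrt{-3}\,x^{2}y^{2} + y^{4}$, and let $\chi^{\pm 1}$ be their characters. Its irreducible representations on which $-1$ acts by $-1$ are the three twists $V_{1} \otimes \chi^{i}$. For nonzero constants $\alpha_{\pm}$, their sum is identified with $V$ by
\begin{equation}\label{tetra}
(\ell_{0}, \ell_{+}, \ell_{-}) \mapsto (\alpha_{+}\partial_{\ell_{+}}Q_{+} + \alpha_{-}\partial_{\ell_{-}}Q_{-},\ \ell_{0}).
\end{equation}

\noindent The group $\overline{\Gamma} = A_{4}$ is generated by two elements whose commutator has order $2$. So an elliptic curve $E$ has an $A_{4}$-cover $D$ branched at one point, with index $2$. The curve $D$ has genus $4$, and its ramification divisor $\mathcal{R}$ has degree $6$. By Tsen's theorem there is an equivariant map $D \to \PP(V_{1})$, and hence a $\Gamma$-linearized line bundle $L$ on which $-1$ acts by $-1$. Twist by a multiple of $\mathcal{R}$ so that $7 \leq \deg L \leq 12$. Elements of order $3$ have no fixed points on $D$, so by the holomorphic Lefschetz formula they have trace zero on $H^{0}(L)$. The three twists of $V_{1}$ thus occur equally often, and $6$ divides $h^{0}(L) = \deg L - 3$. So $L$ has degree $9$, is very ample, and gives an equivariant embedding $(\ell_{0}, \ell_{+}, \ell_{-})$ of $D$.

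\medskip If some $\ell_{i}$ vanishes at a point of $D$, its zero divisor is invariant and so equals $\mathcal{R}$. Then $L(-\mathcal{R})$ carries a base-point-free pencil of degree $3$, and $D$ has at most two of these. After twisting $L$ by a general line bundle of degree $0$ from $E$, we may therefore assume that no $\ell_{i}$ vanishes anywhere.

\medskip Let $g_{\pm}$ be the gradient of $\partial_{\ell_{\pm}}Q_{\pm}$ at the root of $\ell_{0}$. The image of a point of $D$ under \eqref{tetra} is unstable exactly when $\alpha_{+}g_{+} + \alpha_{-}g_{-} = 0$. If $g_{\pm} = 0$, the Hessian of $Q_{\pm}$ vanishes at the root of $\ell_{0}$. The two Hessians are multiples of $Q_{\mp}$ and have no common root, so $g_{+}$ and $g_{-}$ never vanish together.

\medskip We can also arrange that $\det(g_{+}, g_{-})$ is not identically zero. At a fixed point of $\iota$ on $D$, the three $\ell_{i}$ lie in the same eigenline, say that of $y$. Write their roots nearby as $(1:\eta_{i})$. Direct differentiation shows that, to first order, $\det(g_{+}, g_{-})$ is a nonzero multiple of $4\eta_{0} + \eta_{+} + \eta_{-}$. The $\eta_{i}$ are coordinates on the $(-1)$-eigenspace of $\iota$ in the tangent space of $\PP^{5}$, and this eigenspace contains the tangent line to $D$. So their derivatives along $D$ are not all zero. Permuting the $\ell_{i}$ cyclically preserves equivariance, as it amounts to twisting the linearization by $\chi$. The three cyclic permutations of $4\eta_{0} + \eta_{+} + \eta_{-}$ are independent, so one of them has nonzero derivative. We use that ordering.

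\medskip Now only finitely many ratios $\alpha_{+}:\alpha_{-}$ produce an unstable point. For any other ratio, $D \subseteq X^{ss}$, and the induced map $E \to \PP^{2}$ is given by a line bundle of degree $4 \cdot 9/12 = 3$. It is either an embedding as a smooth cubic or a triple cover of a line. In the second case, Proposition~\ref{galois} would give a subgroup of $\PGL(2)$ of order $36$ containing $A_{4}$, and there is none.\end{proof}

\begin{prop}A general conic and a general cubic do not lift.\end{prop}

\begin{proof}Let $W = V_{8} \oplus V_{12}$, on which every finite subgroup of $G$ has a nonzero invariant. For general $C$, the preimage $Z$ is smooth by Bertini's theorem. By Proposition~\ref{galois}, it suffices to show $H^{0}(Z, W \otimes \OO)^{G} = 0$. This is the space of sections on $C$ of the vector bundle $\pi_{*}(W \otimes \OO)^{G}$. By semicontinuity, we need only treat one union of two lines and one union of three.

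\medskip Let $Q_{\tau} = \tau^{3}x^{4} + xy^{3}$ for $\tau \neq 0$. All the lines $D_{Q_{\tau}}$ pass through the point $(-3xy^{2}, x)$. The group $K_{Q_{\tau}}$ is the conjugate of $K_{Q_{1}}$ by $z \mapsto z/\tau$. The involutions in $K_{Q_{1}}$ are $z \mapsto (z+1)/(2z-1)$ and its conjugates under multiplication by cube roots of unity. Their matrices have nonzero off-diagonal entries. So the trace of the product of an involution in $K_{Q_{1}}$ and one in $K_{Q_{\tau}}$ is a nonconstant function of $\tau$, and for very general $\tau$ all nine products have infinite order. A nonzero form in $V_{8}$ or $V_{12}$ fixed by both groups would then have exactly two distinct roots. Both groups would contain the involution fixing those roots, and one of the products would be trivial. So the groups have no common nonzero invariant in $W$.

\medskip Let $C$ be the union of the images of $D_{Q_{1}}$ and $D_{Q_{\tau}}$, and of a third such line in the cubic case. Then $Z$ is reduced, and is swept out by the translates of the union of these lifts. An invariant section of $W \otimes \OO$ is constant on that union, which is connected and complete. Its value is fixed by both groups, so the section is zero.\end{proof}

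\begin{proof}[Proof of Corollary~\ref{general}]As $M$ is normal, general hypersurfaces cut out a smooth irreducible curve $C$. The first assertion thus follows from Theorems~\ref{main} and~\ref{sharp}. By Lemma~\ref{extend} for the trivial representation, every section of the normal bundle of $C$ comes from a first-order variation of the forms $f_{i}$. So the smooth complete intersections of a given type contain an open neighborhood of $C$ in the Hilbert scheme. Letting the degree of $C$ grow, and applying Theorem~\ref{main}, we obtain infinitely many components whose general member does not lift.\end{proof}

\end{document}
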